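# A Short Proof of the Effective Iitaka Fibration Theorem for Varieties of Maximal Albanese Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Lahoz and Tirabassi proved that, on a variety of maximal Albanese dimension, the 4-canonical system defines the Iitaka fibration, and that the 3-canonical system is birational in the general type case. We give a shorter proof of both statements, twists by $\mathrm{Pic}^0$ included. A Lefschetz-type argument shows that the pluricanonical image has maximal Albanese dimension. The trace map then shows that the Iitaka model has degree one over this image.

## Introduction

The pluricanonical maps of a variety of maximal Albanese dimension stabilize in a degree that does not depend on the dimension. For varieties of general type this was discovered by Chen–Hacon ([2, 3]), who proved that $|6K_X|$ is birational, and that $|3K_X|$ is birational when $\chi(\omega_X)>0$. Jiang ([10]) showed that $|5K_X|$ defines the Iitaka fibration in every Kodaira dimension, and Tirabassi ([19]) reached $|4K_X|$ for varieties of general type. The sharp bounds are due to Jiang–Lahoz–Tirabassi ([11]). They form Theorem 4.A of the thesis [20], which we prove here in its stronger twisted form ([20, Theorems 4.4.1 and 4.5.1]).

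**Theorem A.** *Let $X$ be a smooth complex projective variety of maximal Albanese dimension and let $\alpha\in \mathrm{Pic}^0(X)$.*

1. *If $2K_X+\alpha$ is effective, for instance if $\alpha=0$, then $|4K_X+\alpha|$ defines the Iitaka fibration.*
2. *If $X$ is of general type, then $|3K_X+\alpha|$ is birational.*

The only earlier proof we know, that of [11, 20], is by induction on the dimension. It takes the case $\chi(\omega_X)>0$ from [3]. In the remaining cases it constructs a fibration, and two line bundles on its base, by means of a cyclic cover and equivariant models. It then lifts pluricanonical sections from a fiber, using weak positivity, asymptotic multiplier ideals and $M$-regularity.

Our argument needs none of these steps, because it never lifts pluricanonical systems from a fiber. Let $\beta_j+T_j$ be the components of $V^0(\omega_X)$. Put $m=2$ in the general type case and $m=3$ otherwise. For each $j$ we write $mK_X+\alpha$ as a sum of two line bundles which stay effective under all twists by $T_j$. Two elementary lemmas then finish the proof.

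- By the first, the image $Y$ of $|(m+1)K_X+\alpha|$ has maximal Albanese dimension, and the moving part of $|mK_X+\alpha|$ comes from a nef and big divisor $H$ on $Y$.
- By the second, if the Iitaka model had degree greater than one over $Y$, the adjoint system of the pull-back of $H$ would contain a nonzero section of trace zero. This section would give a function outside $\mathbb C(Y)$.

Several ingredients adapt known ideas. Working with all the $T_j$ at once, through a theorem of Chen–Hacon, comes from [19]. Lemma 2.1 is modeled on Lefschetz's embedding theorem ([17, §17]); families of divisors parametrized by $\mathrm{Pic}^0$ are used for the bicanonical map in [1]. Lemma 2.2 is a variant of the birationality criteria of Hacon–Pardini ([9]; see also [10] and [20, Proposition 5.2.4]). The remaining sources are indicated where they are used.

Section 1 lists the standard results that we quote, none of which concerns the birationality of pluricanonical maps. Sections 2 and 3 reduce Theorem A to the decomposition above, which is constructed in Sections 4 and 5.

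**Notation.** We work over $\mathbb C$. Throughout, $X$ is smooth and projective, of dimension $n$ and of maximal Albanese dimension. Global 1-forms generate $\Omega^1_X$ at a general point, so $K_X$ is effective. Line bundles are written additively.

For an effective line bundle $L$, we denote by $\varphi_L$ the map given by $|L|$, and by $\mathbb C(L)$ the field generated by the ratios of its sections. Thus $\mathbb C(L)\subseteq\mathbb C(L+L')$ when $L'$ is effective. A *fractional boundary* is a $\mathbb Q$-divisor with simple normal crossing support and coefficients in $[0,1)$.

## 1. Background Material

### Vanishing Theorems

A coherent sheaf $\mathscr F$ on an abelian variety $A$ is $IT^0$ if $H^i(A,\mathscr F\otimes\tau)=0$ for all $i>0$ and all $\tau\in\mathrm{Pic}^0(A)$.

**Theorem 1.1** (Kawamata–Viehweg [15, §9.1], Kollár [14, 10.15]). *Let $h:W\to A$ be a morphism from a smooth projective variety to an abelian variety. Let $N$ be a line bundle with $N\equiv\Lambda+\Delta$, where $\Lambda$ is a $\mathbb Q$-divisor and $\Delta$ is a fractional boundary.*

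*(i) If $\Lambda$ is nef and big, then $h_*\mathscr O(K_W+N)$ is $IT^0$ and the higher direct images vanish.*

*(ii) If $\Lambda$ is the pull-back of an ample $\mathbb Q$-divisor on $A$, then $h_*\mathscr O(K_W+N)$ is $IT^0$.*

**Theorem 1.2** (Mukai [16], Hacon [8]; see also [18]). *Let $\mathscr F$ be a coherent sheaf on an abelian variety $A$.*

*(i) If $\mathscr F$ is nonzero and $IT^0$, then $H^0(A,\mathscr F)\ne0$.*

*(ii) Suppose that $H^i(A',\nu^*\mathscr F\otimes H')=0$ for all $i>0$, all isogenies $\nu:A'\to A$ and all ample line bundles $H'$ on $A'$. Then $H^i(A,\mathscr F\otimes\tau)=0$ for $i>0$ and general $\tau\in\mathrm{Pic}^0(A)$.*

### Cohomological Support Loci and the Iitaka Fibration

Put $V^i(\omega_X)=\{\alpha\in\mathrm{Pic}^0(X)\mid H^i(X,K_X+\alpha)\neq0\}$.

**Theorem 1.3** (Green–Lazarsfeld, Ein–Lazarsfeld). *Let $V$ be an irreducible component of $V^0(\omega_X)$, of codimension $k$ in $\mathrm{Pic}^0(X)$.*

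*(i) $V$ is a translate of an abelian subvariety.*

*(ii) $V$ is also a component of $V^k(\omega_X)$. In particular $k\le n$.*

*(iii) If $\alpha\in V$ is general and $v\in H^1(X,\mathscr O_X)$ is tangent to $V$, then the map $\cup\, v:H^{k-1}(X,K_X+\alpha)\to H^k(X,K_X+\alpha)$ is zero.*

For (i) and (iii) see [6, 7] or [2, Theorem 1.3.1]. For (ii) see [5, proof of Theorem 3] or [12, Lemma 2.3].

**Setting 1.4.** Let $\beta_1+T_1,\dots,\beta_r+T_r$ be the components of $V^0(\omega_X)$, where the $T_j$ are abelian subvarieties. There is at least one, since $K_X$ is effective. Let $B_j$ be the dual of $T_j$, and let $f_j:X\to B_j$ be the Albanese map followed by the dual of $T_j\hookrightarrow\mathrm{Pic}^0(X)$. Set
$$f=(f_1,\dots,f_r):X\longrightarrow B=B_1\times\dots\times B_r .$$
Our statements are birational, so we take the Iitaka fibration to be a morphism $g:X\to Z$ with $Z$ smooth and projective. A system $|L|$ defines the Iitaka fibration when $\mathbb C(L)=\mathbb C(Z)$.

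**Theorem 1.5** (Kawamata [13], Chen–Hacon [2, §1.2 and Theorem 2.3]). *A very general fiber $G$ of $g$ is birational to an abelian variety. Its Albanese image is a translate of a fixed abelian subvariety $A_0\subseteq\mathrm{Alb}(X)$ of dimension $n-\kappa(X)$. The $T_j$ generate $\mathrm{Pic}^0(\mathrm{Alb}(X)/A_0)$.*

We use two consequences. First, $f$ factors through a homomorphism $\mathrm{Alb}(X)/A_0\to B$ with finite kernel. Hence
$$f\text{ factors through }g,\qquad \dim f(X)=\dim Z. \tag{1}$$

Second, consider the subgroup
$$\Gamma=\{\alpha\in\mathrm{Pic}^0(X)\mid \alpha|_G\text{ is trivial for very general }G\}.$$
It is all of $\mathrm{Pic}^0(X)$ when $X$ is of general type. For $m\ge1$, the number $h^0(G,mK_G+\alpha|_G)$ is $1$ if $\alpha|_G$ is trivial and $0$ otherwise. Therefore
$$mK_X+\alpha\text{ effective}\ \Longrightarrow\ \alpha\in\Gamma\ \text{ and }\ \mathbb C(mK_X+\alpha)\subseteq\mathbb C(Z). \tag{2}$$
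In particular $\Gamma$ contains every $\beta_j$ and every $T_j$.

## 2. Preliminaries

We call a line bundle $L$ on $X$ *$T_j$-effective* if $L+\tau$ is effective for all $\tau\in T_j$. The basic example is $K_X+\beta_j$.

**Lemma 2.1.** *Let $L=L_1+\dots+L_\ell$ be a sum of $\ell\in\{2,3\}$ line bundles, each of them $T_j$-effective. Then $\varphi_L$ is defined on a dense open set $U\subseteq X$ such that:*

*(i) if $\ell=2$, then $f_j$ takes finitely many values on each fiber of $\varphi_L|_U$;*

*(ii) if $\ell=3$, then $f_j$ is constant on each fiber of $\varphi_L|_U$.*

*Proof.* Write $T=T_j$ and let $\mathscr P$ be the Poincaré bundle on $X\times T$. Its restriction to $\{x\}\times T$ is $f_j(x)\in B_j=\mathrm{Pic}^0(T)$. By generic base change, the direct image of $L_i\otimes\mathscr P$ on $T$ is nonzero. So, for $H$ sufficiently ample on $T$, each $(L_i\boxtimes H)\otimes\mathscr P$ has a nonzero section $s_i$.

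Let $U$ be the set of points $x$ such that no $s_i(x,\cdot)$ vanishes identically. For $x\in U$, let $D_i(x)$ be the divisor of $s_i(x,\cdot)$ on $T$. Its class is $H+f_j(x)$, so $D_1(x)$ determines $f_j(x)$.

Let $\Sigma\subseteq T^\ell$ be the kernel of the sum map, with projections $p_i:\Sigma\to T$. The product of the $\ell$ pull-backs of $\mathscr P$ to $X\times\Sigma$ is trivial. By the Künneth formula,
$$s=\prod_i(\mathrm{id}\times p_i)^*s_i\ \in\ H^0(X,L)\otimes H^0\Big(\Sigma,\sum_ip_i^*H\Big).$$
For $x\in U$ we have $s(x,\cdot)\neq0$. Hence $\varphi_L$ is defined at $x$, and $\varphi_L(x)$ determines $s(x,\cdot)$ up to a scalar. It therefore determines the divisor
$$D(x)=\sum_i p_i^*D_i(x).$$

If $\ell=2$, this leaves finitely many possibilities for $D_1(x)$, because $0\le p_1^*D_1(x)\le D(x)$.

If $\ell=3$, the maps $(p_1,p_2)$ and $(p_1,p_3)$ are isomorphisms $\Sigma\to T\times T$. So every component of $p_2^*D_2(x)+p_3^*D_3(x)$ dominates $T$ via $p_1$, while no component of $p_1^*D_1(x)$ does. Thus $D(x)$ determines $D_1(x)$. $\square$

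**Lemma 2.2.** *Let $\pi:W\to Y$ be a generically finite surjective morphism of smooth projective varieties, with $Y$ of maximal Albanese dimension. Let $H$ be a nef and big line bundle on $Y$. Then $K_W+\pi^*H$ is effective. If moreover $\mathbb C(K_W+\pi^*H)\subseteq\mathbb C(Y)$, then $\pi$ is birational.*

*Proof.* Pull-back and trace of forms give a splitting $\pi_*\omega_W=\omega_Y\oplus\mathscr Q$, where $\mathscr Q=\ker(\mathrm{Tr})$ has rank $\deg\pi-1$. Let $a$ be the Albanese map of $Y$. By Theorem 1.1(i), the sheaf
$$(a\circ\pi)_*\mathscr O(K_W+\pi^*H)=a_*(\omega_Y\otimes H)\oplus a_*(\mathscr Q\otimes H)$$
is $IT^0$, and hence so are both summands. Since $a$ is generically finite onto its image, the first summand is nonzero. It has a section $s\ne0$ by Theorem 1.2(i).

If $\deg\pi>1$, the second summand has a section $t\neq0$ for the same reason. The function $t/\pi^*s$ lies in $\mathbb C(K_W+\pi^*H)$, is nonzero, and has trace zero. So it does not lie in $\mathbb C(Y)$. $\square$

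The last lemma is a familiar rounding device; compare [2, proof of Theorem 3.3].

**Lemma 2.3.** *On a smooth projective variety, let $D$ be an effective divisor and $E$ an effective $\mathbb Q$-divisor such that $D+E$ has simple normal crossing support. There is an integral divisor $0\le N\le D$ such that, for all small rational $\varepsilon>0$,*
$$N=\varepsilon(D-E)+\Delta_\varepsilon$$
*with $\Delta_\varepsilon$ a fractional boundary.*

*Proof.* Take for $N$ the sum of the prime divisors with positive coefficient in $D-E$. Then $N=\lceil\varepsilon(D-E)\rceil$ for small $\varepsilon$. $\square$

We will use this to find sections of $K_X+D+\alpha$. For that purpose the normal crossing hypothesis is harmless, since a log resolution $\mu:\widetilde X\to X$ satisfies
$$H^0(\widetilde X,K_{\widetilde X}+\mu^*(D+\alpha))=H^0(X,K_X+D+\alpha).$$

## 3. A Birationality Criterion

**Proposition 3.1.** *Let $m\ge1$. Suppose that, for every $\alpha\in\Gamma$ and every $j$, the bundle $mK_X+\alpha$ is a sum of two $T_j$-effective line bundles. Then $|(m+1)K_X+\alpha|$ defines the Iitaka fibration for every $\alpha\in\Gamma$.*

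*Proof.* Fix $\alpha\in\Gamma$ and put $L=mK_X+\alpha$. Let $Y$ be a smooth projective variety with function field $\mathbb C(K_X+L)$. By (2) and the effectivity of $K_X$,
$$\mathbb C(L)\subseteq\mathbb C(Y)\subseteq\mathbb C(Z).$$
After blowing up $Y$, $Z$ and $X$, we may therefore write $\varphi_L$ as a composition of morphisms
$$X\xrightarrow{\ g\ }Z\xrightarrow{\ \pi\ }Y\xrightarrow{\ \psi\ }\mathbb P^N .$$
Set $H=\psi^*\mathscr O(1)$. Then $g^*\pi^*H$ is the moving part of $|L|$, so $L-g^*\pi^*H$ is effective.

**Step 1:** *$\pi$ is generically finite and $H$ is nef and big.*

Apply Lemma 2.1(i) to $L$, for all $j$. On a dense open set, $f$ takes finitely many values on each fiber of $\varphi_L$. Together with (1), this gives
$$\dim Z=\dim f(X)\le\dim\psi(Y)\le\dim Y\le\dim Z .$$
So $\pi$ and $\psi$ are generically finite onto their images.

**Step 2:** *$Y$ has maximal Albanese dimension.*

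Since $\alpha-\beta_j\in\Gamma$, the bundle
$$K_X+L=(K_X+\beta_j)+(mK_X+\alpha-\beta_j)$$
is a sum of three $T_j$-effective line bundles. By Lemma 2.1(ii), every $f_j$ factors rationally through $Y$. We obtain a rational map $Y\dashrightarrow B$, which is a morphism because $Y$ is smooth. Its image $f(X)$ has dimension $\dim Y$.

**Step 3:** *$\pi$ is birational.*

Choose global 1-forms on $X$ which give a basis of $\Omega^1_{X/Z}$ at a general point. Wedging with their product defines a nonzero map $g^*\omega_Z\to\omega_X$ (compare [20, Lemma 4.2.3]). Hence $(K_X+L)-g^*(K_Z+\pi^*H)$ is effective, and so
$$\mathbb C(K_Z+\pi^*H)\subseteq\mathbb C(K_X+L)=\mathbb C(Y).$$
By Steps 1 and 2, Lemma 2.2 applies. It gives $\mathbb C(Y)=\mathbb C(Z)$. $\square$

## 4. General Type Case

We first split a canonical divisor into two parts, one of which is vertical for $f_j$ and moves with $T_j$. The argument is of Castelnuovo–de Franchis type, as in [6, 7].

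**Lemma 4.1.** *For every $j$ there are effective divisors $M$ and $D$ on $X$, and an ample divisor $H$ on $B_j$, such that*
$$K_X\sim M+D,\qquad M+\beta_j\text{ is }T_j\text{-effective},\qquad M\le f_j^*H .$$

*Proof.* Let $k$ be the codimension of $T_j$ and let $p=\dim f_j(X)$. The fibers of $\mathrm{Alb}(X)\to B_j$ have dimension $k$, so $p\ge n-k$.

Choose a smooth dense open set $W\subseteq f_j(X)$ over which $f_j$ is smooth, and such that some $p$ global 1-forms of $B_j$ trivialize $\Omega^1_W$. Let $\theta_1,\dots,\theta_p$ be their pull-backs to $X$. The form $\Theta=\theta_1\wedge\dots\wedge\theta_p$ has no zeros over $W$. Let $M$ be the divisorial part of its zero scheme. Since $f_j(M)\ne f_j(X)$, there is an ample divisor on $B_j$ containing $f_j(M)$ but not $f_j(X)$. A multiple $H$ of it satisfies $M\le f_j^*H$.

Wedging $\Theta$ with $n-p$ suitable global 1-forms gives a nonzero canonical form. Its divisor is $M+D$ with $D\ge0$.

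Now let $\alpha\in\beta_j+T_j$ be general. Serre duality, followed by Hodge symmetry for unitary flat line bundles, gives
$$H^k(X,K_X+\alpha)^\vee\simeq H^{n-k}(X,-\alpha)\simeq\overline{H^0(X,\Omega_X^{n-k}\otimes\alpha)}.$$
By Theorem 1.3(ii), there is a nonzero $\sigma\in H^0(X,\Omega_X^{n-k}\otimes\alpha)$. The classes $\overline{\theta_i}\in H^1(X,\mathscr O_X)$ are tangent to $T_j$. Under the identifications above, the transpose of $\cup\,\overline{\theta_i}$ becomes wedge product with $\theta_i$, up to sign. So Theorem 1.3(iii) gives
$$\sigma\wedge\theta_i=0\qquad(i=1,\dots,p).$$

It follows that $\sigma$ is divisible by $\Theta$ at the generic point of $X$. Since $p\ge n-k$, we must have $p=n-k$ and $\sigma=u\,\Theta$, where $u$ is a nonzero rational section of $\alpha$. As $\sigma$ is regular, the poles of $u$ are bounded by $M$. Thus $M+\alpha$ is effective for general $\alpha\in\beta_j+T_j$, and by semicontinuity for all $\alpha\in\beta_j+T_j$. $\square$

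The next lemma is where the bigness of $K_X$ is used. The idea of passing from one twist to all the others through the Euler characteristic is taken from [20, proof of Theorem 4.4.1].

**Lemma 4.2.** *Assume that $X$ is of general type, and let $D$ be as in Lemma 4.1. Then $K_X+D+\alpha$ is effective for every $\alpha\in\mathrm{Pic}^0(X)$.*

*Proof.* The divisor $D+f_j^*H\ge D+M$ is big. By Kodaira's lemma, and after passing to a log resolution, we may write
$$D+f_j^*H\equiv\Lambda+E,$$
where $\Lambda$ is a nef and big $\mathbb Q$-divisor, $E\ge0$, and $D+E$ has simple normal crossing support. Lemma 2.3 gives one divisor $0\le N\le D$ such that
$$N\equiv\varepsilon\Lambda-\varepsilon f_j^*H+\Delta_\varepsilon\qquad\text{for all small rational }\varepsilon>0 .$$

We check that $\mathscr F_\alpha=f_{j*}\mathscr O(K_X+N+\alpha)$ satisfies the hypothesis of Theorem 1.2(ii). Let $\nu:B'\to B_j$ be an isogeny and let $H'$ be ample on $B'$. Denote by $\rho$ and $f'$ the projections of $X\times_{B_j}B'$ to $X$ and $B'$. The map $\rho$ is étale, and
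$$\rho^*(N+\alpha)+f'^*H'\equiv\big[\varepsilon\rho^*\Lambda+f'^*(H'-\varepsilon\nu^*H)\big]+\rho^*\Delta_\varepsilon .$$
The bracket is nef and big for small $\varepsilon$. By Theorem 1.1(i) and flat base change, $\nu^*\mathscr F_\alpha\otimes H'$ has no higher cohomology, as required. The case $\nu=\mathrm{id}$ also shows that $R^if_{j*}\mathscr O(K_X+N+\alpha)=0$ for $i>0$.

Consequently, for every $\alpha\in \mathrm{Pic}^0(X)$ and for general $\tau\in T_j$,
$$h^0(X,K_X+N+\alpha+\tau)=\chi(X,K_X+N).$$
For $\alpha=\beta_j$ the left side is positive, because $N\ge0$. The right side does not depend on $\alpha$, so the left side is positive for every $\alpha$. By semicontinuity $K_X+N+\alpha$ is effective, and we conclude since $N\le D$. $\square$

*Proof of Theorem A(2).* For every $\alpha\in\mathrm{Pic}^0(X)=\Gamma$ and every $j$, write
$$2K_X+\alpha=(M+\beta_j)+(K_X+D+\alpha-\beta_j).$$
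The two summands are $T_j$-effective, by Lemmas 4.1 and 4.2 respectively. Apply Proposition 3.1 with $m=2$. $\square$

*Remark 4.3.* Step 1 of Proposition 3.1 shows along the way that $|2K_X+\alpha|$ is generically finite. This recovers a theorem of Chen–Jiang ([4]) on the bicanonical map.

## 5. Iitaka Fibrations

We now allow any Kodaira dimension. The following fact is known ([2, Lemmas 1.3.4 and 2.2], [20, Lemma 4.5.3]); here is a direct proof.

**Lemma 5.1.** *The bundle $2K_X+\alpha$ is effective for every $\alpha\in\Gamma$.*

*Proof.* Take $D\in|K_X|$. Since $f$ factors through the Iitaka fibration, we have $D\equiv f^*H+E$, with $H$ an ample $\mathbb Q$-divisor on $B$ and $E\ge0$. After passing to a log resolution, Lemma 2.3 gives $0\le N\le D$ with $N\equiv\varepsilon f^*H+\Delta_\varepsilon$. By Theorem 1.1(ii), the sheaf $f_*\mathscr O(K_X+N+\alpha)$ is $IT^0$.

This sheaf is nonzero. Indeed, $K_X+N+\alpha$ has a section on a very general fiber of $g$, and $Z\to f(X)$ is generically finite by (1). By Theorem 1.2(i), $K_X+N+\alpha$ is effective, and hence so is $K_X+D+\alpha$. $\square$

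*Proof of Theorem A(1).* For every $\alpha\in\Gamma$ and every $j$, write
$$3K_X+\alpha=(K_X+\beta_j)+(2K_X+\alpha-\beta_j).$$
The first summand is $T_j$-effective by definition. The second is $T_j$-effective by Lemma 5.1, because $\alpha-\beta_j+T_j\subseteq\Gamma$. By Proposition 3.1 with $m=3$, the system $|4K_X+\alpha|$ defines the Iitaka fibration for every $\alpha\in\Gamma$. By (2), this includes every $\alpha$ for which $2K_X+\alpha$ is effective. $\square$

## Bibliography

[1] M. A. Barja, M. Lahoz, J. C. Naranjo, and G. Pareschi. On the bicanonical map of irregular varieties. *J. Algebraic Geom.*, 21:445–471, 2012.

[2] J. A. Chen and C. D. Hacon. Pluricanonical maps of varieties of maximal Albanese dimension. *Math. Ann.*, 320:367–380, 2001. Numbering as in arXiv:math/0005187.

[3] J. A. Chen and C. D. Hacon. Linear series of irregular varieties. In *Algebraic Geometry in East Asia (Kyoto, 2001)*, pages 143–153. World Scientific, 2002.

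[4] J. A. Chen and Z. Jiang. Positivity in varieties of maximal Albanese dimension. *J. Reine Angew. Math.*, 736:225–253, 2018.

[5] L. Ein and R. Lazarsfeld. Singularities of theta divisors and the birational geometry of irregular varieties. *J. Amer. Math. Soc.*, 10:243–258, 1997.

[6] M. Green and R. Lazarsfeld. Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville. *Invent. Math.*, 90:389–407, 1987.

[7] M. Green and R. Lazarsfeld. Higher obstructions to deforming cohomology groups of line bundles. *J. Amer. Math. Soc.*, 4:87–103, 1991.

[8] C. D. Hacon. A derived category approach to generic vanishing. *J. Reine Angew. Math.*, 575:173–187, 2004.

[9] C. D. Hacon and R. Pardini. On the birational geometry of varieties of maximal Albanese dimension. *J. Reine Angew. Math.*, 546:177–199, 2002.

[10] Z. Jiang. On varieties of maximal Albanese dimension. arXiv:0909.4817.

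[11] Z. Jiang, M. Lahoz, and S. Tirabassi. On the Iitaka fibration of varieties of maximal Albanese dimension. *Int. Math. Res. Not.*, 2013. arXiv:1111.6279.

[12] Z. Jiang and H. Sun. Cohomological support loci of varieties of Albanese fiber dimension one. *Trans. Amer. Math. Soc.*, 367:103–119, 2015.

[13] Y. Kawamata. Characterization of abelian varieties. *Compositio Math.*, 43:253–276, 1981.

[14] J. Kollár. *Shafarevich Maps and Automorphic Forms*. Princeton University Press, 1995.

[15] R. Lazarsfeld. *Positivity in Algebraic Geometry I, II*. Springer, 2004.

[16] S. Mukai. Duality between $D(X)$ and $D(\widehat X)$ with its application to Picard sheaves. *Nagoya Math. J.*, 81:153–175, 1981.

[17] D. Mumford. *Abelian Varieties*. Oxford University Press, 1974.

[18] C. Schnell. The Fourier–Mukai transform made easy. arXiv:1905.13287.

[19] S. Tirabassi. On the tetracanonical map of varieties of general type and maximal Albanese dimension. arXiv:1103.5236.

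[20] S. Tirabassi. *Syzygies, Pluricanonical Maps and the Birational Geometry of Irregular Varieties*. Ph.D. thesis, Università Roma Tre. arXiv:1210.0324.
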